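\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{namedthm*}{\namedthmname}
\newenvironment{namedthm}[1]
  {\newcommand\namedthmname{#1}\begin{namedthm*}}
  {\end{namedthm*}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title[A logarithmic bound for the nonsolvable length]
{A logarithmic bound for the nonsolvable length\\ of a finite group satisfying a law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(G)$ be the nonsolvable length of a finite group $G$, and let
$\nu(G)$ be the length of its shortest law. {\sc Fumagalli}, {\sc Leinen} and
{\sc Puglisi} proved that $\lambda(G)<\nu(G)$ and conjectured that
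$\lambda(G)=O(\log\nu(G))$. We prove this conjecture. More generally, for every
prime $p$ the non-$p$-solvable length of $G$ is at most $16\log_2\nu(P)$, where
$P$ is a Sylow $p$-subgroup of $G$. This is best possible up to the absolute
constant, and it solves a problem of {\sc Khukhro} and {\sc Shumyatsky} for all
primes. The method also shows that every law of the $n$-fold iterated wreath
product of $C_p$ has length at least $2^{n/6}$.\vskip1ex
\noindent
MSC2020: 20D10, 20E10, 20B05, 20P05.\\
Keywords: finite groups, nonsolvable length, group laws, Sylow subgroups.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be the free group on $x_1,\dots,x_k$. A non-trivial reduced word
$w\in F$ is a \emph{law} in a group $G$ if $w(\ov g)=1$ for all $\ov g\in G^k$.
For finite $G$ we write $\nu(G)$ for the least length of a law in $G$, in any
number of variables. We are concerned with the restrictions which a short law
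imposes on the normal structure of $G$.

Fix a prime $p$. Consider the normal series of $G$ in which every factor is
$p$-solvable or a direct product of non-abelian simple groups of order divisible
by $p$. The least possible number of factors of the second kind is the
\emph{non-$p$-solvable length} $\lambda_p(G)$, introduced by {\sc Khukhro} and
{\sc Shumyatsky} \cite{KS}. By the Odd Order Theorem, $\lambda_2(G)$ is the
\emph{nonsolvable length} $\lambda(G)$. Bounds for these invariants are used in
the reduction of Burnside type problems and in the theory of profinite groups;
see \cite{KS26} for a recent account.

{\sc Larsen} conjectured that $\lambda(G)$ is bounded in terms of $\nu(G)$, and
{\sc Bors} and {\sc Shalev} \cite{BS} obtained bounds for certain families of
words. The conjecture was proved by {\sc Fumagalli}, {\sc Leinen} and
{\sc Puglisi} \cite[Theorem A]{FLP} in the form $\lambda(G)<\nu(G)$. They noted
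that a law outside $[F,F]$ gives a logarithmic bound, and they proposed the
following.

\begin{namedthm}{Conjecture}
For finite groups $G$ one has $\lambda(G)=O(\log\nu(G))$.
\end{namedthm}

To our knowledge the linear bound has not been improved since. We prove the
conjecture.

\begin{namedthm}{Theorem A}
Every finite group $G$ satisfies $\lambda(G)\le 16\log_2\nu(G)$.
\end{namedthm}

This is sharper than the linear bound as soon as $\nu(G)\ge110$. It is enough
to have a law in a Sylow subgroup, and the prime may be arbitrary.

\begin{namedthm}{Theorem B}
Let $p$ be a prime, and let $P$ be a Sylow $p$-subgroup of the finite group $G$.
Then $\lambda_p(G)\le 16\log_2\nu(P)$.
\end{namedthm}

Theorem B answers the following question \cite[Problem 1.3]{KS} affirmatively,
with a bound which does not depend on $p$.

\begin{namedthm}{Problem}
Let $\mathfrak V$ be a proper variety of groups. Is $\lambda_p$ bounded on the
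finite groups with Sylow $p$-subgroups in $\mathfrak V$?
\end{namedthm}

The answer was known for products of solvable varieties and varieties of finite
exponent \cite{KS}, for certain varieties defined by powers of commutator words
\cite{CS}, and for $p=2$ \cite{FLP}.

Both theorems have the right order of magnitude. Let $G$ be the $n$-fold iterated
wreath product of the alternating group of degree $\max\{5,p\}$. Then
$\lambda_p(G)=n$, and $P$ has derived length at most $n$, so that
$\nu(P)\le 4^n$. For $p=2$ the exponents give $\nu(P)\le2^n$ and
$\nu(G)\le30^n$. We do not determine the best constants. For $p=2$, the best
constant in Theorem B lies between $1$ and $16$.

As in \cite{FLP}, the bounds come from a statement about permutation actions. If
$w=y_1\cdots y_\ell$ is reduced, with
$y_i\in\{x_1^{\pm1},\dots,x_k^{\pm1}\}$, then its \emph{partial subwords} are
$w_i=y_1\cdots y_i$ for $0\le i\le\ell$.

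\begin{namedthm}{Theorem C}
Let the finite group $G$ act faithfully and transitively on $\Omega$, and let
$w\in F$ be a reduced word of length $\ell$, where
$1\le\ell<2^{\lambda_p(G)/16}$. Then for each $\omega\in\Omega$ there are a
Sylow $p$-subgroup $P$ of $G$ and a tuple $\ov g\in P^k$ for which the $\ell+1$
points $\omega w_0(\ov g),\dots,\omega w_\ell(\ov g)$ are distinct.
\end{namedthm}

In \cite[Theorem C]{FLP} this conclusion is obtained for $p=2$ and
$\ell\le\lambda(G)$. The proof given there, like the arguments of
{\sc Bhattacharjee} \cite{Bh} and {\sc Ab\'ert} \cite{Ab} for wreath products,
spends one layer of the group on each letter of $w$. We treat all letters at once.
We put weights on the elements $w_jw_i^{-1}$, which record the possible
coincidences among the points, and we choose $\ov g$ at random. The expected
weight of the coincidences which do occur decays exponentially with the number
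of layers. The smallest weight is only polynomially small in $\ell$, so
$O(\log\ell)$ layers suffice. The classification of finite simple groups enters
only through the Odd Order Theorem and Schreier's conjecture.

The method is easiest to see in the $n$-fold iterated wreath product $W_n(p)$ of
$C_p$, a Sylow $p$-subgroup of $\Sym(p^n)$. Words in random elements of these
groups were studied by {\sc Ab\'ert} and {\sc Vir\'ag} \cite{AV}. The earlier
lower bounds for $\nu(W_n(p))$ known to us are linear in $n$; see \cite{Ab} and
\cite[Proposition 6.4]{Br}.

\begin{namedthm}{Theorem D}
For all primes $p$ and all $n\ge1$ we have $\nu(W_n(p))\ge2^{n/6}$.
\end{namedthm}

This has a consequence for the first Grigorchuk group $\Gamma$. Fix a word metric
on $\Gamma$. The \emph{lawlessness growth} $\mathcal A_\Gamma(\ell)$ is the least
$r$ such that every non-trivial two-variable word of length at most $\ell$ takes
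a non-trivial value on a pair of elements of total length at most $r$.
{\sc Bradford} \cite{Br} proved an exponential upper bound for
$\mathcal A_\Gamma$ and conjectured that it grows faster than every polynomial.
His argument, combined with Theorem D, shows that it does not.

\begin{namedthm}{Corollary}
The lawlessness growth of the first Grigorchuk group is bounded by a polynomial.
\end{namedthm}

\section{Preliminaries on words and fixed points}\label{sec:words}

Groups act on the right, and $X^\Omega$ is the permutation group induced by $X$
on an $X$-set $\Omega$. The prime $p$ and the reduced word
$w=y_1\cdots y_\ell\in F$, with $\ell\ge1$, are fixed throughout. For $H\le F$
we put
$$H^*=H^p[H,H].$$

The \emph{Schreier graph} of $H$ has the cosets $Hu$ as vertices, and an edge
$(Hu,x_i)$ from $Hu$ to $Hux_i$ for each coset and each $i$. A word $u$ spells a
path starting at $H$. Let $c(u)$ be the sum of the edges of this path, with signs
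according to the direction in which they are traversed, in the
$\mathbb F_p$-space with the edges as a basis. Then $c(hu)=c(h)+c(u)$ for
$h\in H$. The edges outside a spanning tree correspond to a free basis of $H$, so
the homomorphism $c|_H$ has kernel $H^*$. Writing $v_i=Hw_i$, we obtain
\begin{equation}\label{eq:chain}
w_jw_i^{-1}\in H^*\quad\Longleftrightarrow\quad
v_i=v_j\ \text{ and }\ c(w_i)=c(w_j).
\end{equation}

An \emph{interval} is a set of consecutive integers in $\{0,\dots,\ell\}$,
possibly empty. An interval $I$ is \emph{simple} (for $H$) if the vertices $v_i$
$(i\in I)$ are distinct. We let
$$D_I=\{w_jw_i^{-1}\mid i,j\in I,\ i<j\}\qquad\text{and}\qquad
D=D_{\{0,\dots,\ell\}}.$$
These are subsets of $F$: an element which arises from several pairs $(i,j)$ is
counted only once.

\begin{lemma}\label{lem:intervals}
Let $H\le F$, and let $I$ be an interval.
\begin{enumerate}
\item[(a)] If $I$ is not simple, then $D_I$ contains an element of
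$H\setminus H^*$.
\item[(b)] If $I$ is partitioned into non-empty simple intervals
$I_0<I_1<\dots<I_s$, then $|D_I\cap H^*|\le\binom s2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_t$ be the edge used in step $t$ of the path of $w$, which leads from
$v_{t-1}$ to $v_t$. We first show:
\begin{equation}\label{eq:adjacent}
\text{if $i<t\le j$, and $[i,t-1]$ and $[t,j]$ are simple, then }
c(w_i)\ne c(w_j).
\end{equation}
Suppose that $e_r=e_t$ with $i<r<t$. Then $v_{t-1}\in\{v_{r-1},v_r\}$. Since
$[i,t-1]$ is simple, $r=t-1$ and $e_r$ is not a loop. So step $t$ reverses step
$t-1$, which is impossible because $w$ is reduced. By symmetry, $e_r\ne e_t$ for
$t<r\le j$. Thus $e_t$ has coefficient $\pm1$ in $c(w_j)-c(w_i)$, and
\eqref{eq:adjacent} follows.

(a) Choose $i<j$ in $I$ with $v_i=v_j$ and $j-i$ minimal. Then
$w_jw_i^{-1}\in H$. By \eqref{eq:chain}, and \eqref{eq:adjacent} with $t=j$, this
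element is not in $H^*$.

(b) Suppose that $w_jw_i^{-1}\in H^*$, where $i<j$, $i\in I_a$ and $j\in I_b$.
Then $b\ge a+2$ by \eqref{eq:chain} and \eqref{eq:adjacent}. There are
$\binom s2$ such pairs $(a,b)$, so it suffices to show that each of them
contributes at most one element.

Let also $w_{j'}w_{i'}^{-1}\in H^*$ with $i'\in I_a$ and $j'\in I_b$. The reduced
words $w_i^{-1}w_{i'}$ and $w_j^{-1}w_{j'}$ spell two paths starting at
$v_i=v_j$, and neither path repeats a vertex. By \eqref{eq:chain} we have
$c(w_{i'})-c(w_i)=c(w_{j'})-c(w_j)$, so the two paths use the same set of edges.
A path without repeated vertices is determined by its first vertex and its set of
edges. Hence $w_i^{-1}w_{i'}=w_j^{-1}w_{j'}$, that is,
$w_jw_i^{-1}=w_{j'}w_{i'}^{-1}$.
\end{proof}

We now construct the weights. They depend on $w$ alone, and they serve for all
subgroups of $F$ simultaneously.

\begin{prop}\label{prop:measure}
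There is a probability measure $\mu$ on $F$, supported on $D$, such that
\begin{enumerate}
\item[(a)] $\mu(h)\ge\frac{12}{13}\,\ell^{-5}$ for every $h\in D$;
\item[(b)] $\mu(H^*)\le\frac19\,\mu(H)$ for every subgroup $H$ of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Give the half-plane $\{(x,t)\in\mathbb R^2\mid t>0\}$ the measure
$d\tau=20\,t^{-6}\,dx\,dt$, and let $I(x,t)=[x,x+t)\cap\{0,\dots,\ell\}$. For
$X\subseteq F$ put
$$\mu_0(X)=\int|D_{I(x,t)}\cap X|\,d\tau .$$
If $0\le i<j\le\ell$ and $d=j-i$, then the set of $(x,t)$ with $i,j\in I(x,t)$
has measure
$$20\int_d^\infty(t-d)\,t^{-6}\,dt=d^{-4}.$$
Therefore $\mu_0(h)\ge\ell^{-4}$ for $h\in D$, and
$\mu_0(F)\le\sum_{i<j}(j-i)^{-4}\le\zeta(4)\ell\le\frac{13}{12}\ell$. So
$\mu=\mu_0/\mu_0(F)$ satisfies (a).

Let $H\le F$. For $r\ge1$, let $E_r$ be the set of $(x,t)$ for which $I(x,t)$
cannot be partitioned into at most $r$ simple intervals.
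Lemma \ref{lem:intervals}(a) gives
$$\tau(E_1)\le\mu_0(H\setminus H^*).$$
If $(x,t)\in E_r$, then cutting $[x,x+t)$ into $r$ equal parts shows that
$(x+at/r,\,t/r)\in E_1$ for some $a\in\{0,\dots,r-1\}$. For fixed $a$, the
preimage of $E_1$ under the map $(x,t)\mapsto(x+at/r,\,t/r)$ has measure
$r^{-5}\tau(E_1)$. Hence
$$\tau(E_r)\le r^{-4}\,\tau(E_1).$$

Suppose that $I(x,t)$ is non-empty and that its shortest partition into simple
intervals has $s+1$ parts. Then $(x,t)\in E_r$ precisely when $r\le s$, and
$\binom s2=\sum_{r=1}^s(r-1)$. So Lemma \ref{lem:intervals}(b) yields
$$\mu_0(H^*)\le\sum_{r\ge1}(r-1)\,\tau(E_r)
\le\big(\zeta(3)-\zeta(4)\big)\,\tau(E_1)\le\tfrac18\,\mu_0(H\setminus H^*),$$
because $\zeta(3)-\zeta(4)<0.12$. This proves (b).
\end{proof}

The next lemma shows why the elements of $H\setminus H^*$ are useful. We write
$g|_S$ for the automorphism which an element $g$ induces on a group $S$
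normalized by it. Tuples are multiplied componentwise.

\begin{lemma}\label{lem:uniform}
Let $M=\prod_{S\in\Delta}S$ be a normal subgroup of a finite group $G$ which is a
direct product of non-abelian simple groups. Let $P$ be a Sylow $p$-subgroup of
$G$, and put $Q=P\cap M$. Fix $\ov g\in P^k$ and $S\in\Delta$, and let
$H=\{u\in F\mid S^{u(\ov g)}=S\}$.

If $h\in H\setminus H^*$ and $\ov q$ is uniformly distributed on $Q^k$, then
$h(\ov q\,\ov g)|_S$ is uniformly distributed on a coset $Q_S\alpha$ in $\Aut(S)$,
where $Q_S$ is the Sylow $p$-subgroup of $\mathrm{Inn}(S)$ induced by $Q$.
\end{lemma}

\begin{proof}
Note that $Q=\prod_{T\in\Delta}(P\cap T)$, and that $Q_S$ is normal in the
$p$-group $Y\le\Aut(S)$ induced by $N_P(S)$. Identify the vertices of the Schreier
graph of $H$ with the conjugates $T$ of $S$ under $\langle g_1,\dots,g_k\rangle$.
Choose $t_T\in P$ with $S^{t_T}=T$ and $t_S=1$. Label the edge $e=(T,x_i)$, which
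ends at $T'=T^{g_i}$, by
$$d_e=(t_T\,q_ig_i\,t_{T'}^{-1})|_S
=(t_T\,q_i\,t_T^{-1})|_S\cdot(t_T\,g_i\,t_{T'}^{-1})|_S\in Y.$$
The first factor on the right depends only on the $T$-component of $q_i$. So the
labels are independent, and each is uniformly distributed on a fixed coset of
$Q_S$. The automorphism $h(\ov q\,\ov g)|_S$ is the product of the $d_e^{\pm1}$
along the closed path spelled by $h$. In particular it lies in $Q_S\alpha$, where
$\alpha=h(\ov g)|_S$.

Since $c(h)\ne0$, some label $d_e$ occurs in this product with an exponent sum $m$
prime to $p$. Fix all other labels, and regard the product as a function
$f\colon Y\to Y$ of $d_e$. A function of this form on a finite $p$-group is
injective. Indeed, if $f(d)=f(d')$, then by induction on $|Y|$, applied to
$Y/Z(Y)$, we have $d'=zd$ with $z\in Z(Y)$. Then $f(d')=z^mf(d)$, whence $z=1$.
So $f$ maps the coset over which $d_e$ ranges bijectively onto $Q_S\alpha$.
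\end{proof}

For a permutation $g$ of a finite set $\Sigma$, let $\fpr(g,\Sigma)$ be the
proportion of points fixed by $g$.

\begin{lemma}\label{lem:fpr}
Let $g\in\Sym(\Sigma)$.
\begin{enumerate}
\item[(a)] If $\Sigma=\Sigma_1\times\dots\times\Sigma_r$ with $r\ge2$, and $g$ is
induced by bijections $\Sigma_i\to\Sigma_{i+1}$ (indices modulo $r$), then
$\fpr(g,\Sigma)\le|\Sigma_1|^{-r/2}$.
\item[(b)] If $g$ normalizes a semiregular group $S\le\Sym(\Sigma)$, then
$\fpr(g,\Sigma)\le|C_S(g)|/|S|$.
\item[(c)] If $S\le\Sym(\Sigma)$ is semiregular and non-abelian simple, and
$[S,S^g]=1$, then $\fpr(g,\Sigma)\le(3/5)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A fixed point is determined by its first coordinate, and $r-1\ge r/2$.

(b) If $g$ fixes $\omega$, then its fixed points in $\omega S$ form the set
$\omega C_S(g)$.

(c) Let $x,y$ be independent uniform elements of $S$, and let $\pi(\omega)$ be the
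probability that $g^x$ fixes $\omega$. The mean of $\pi$ is
$\rho=\fpr(g,\Sigma)$. The mean of $\pi^2$ is the expected proportion of common
fixed points of $g^x$ and $g^y$. Hence
$$\rho^2\le\E\,\fpr\big((g^y)^{-1}g^x,\Sigma\big)=\E\,\fpr(g^{-1}g^x,\Sigma).$$
The element $g^{-1}g^x=(x^{-1})^gx$ acts on $S$ as $x$ does. So (b) gives
$\rho^2\le\kappa/|S|$, where $\kappa$ is the number of conjugacy classes of $S$.
The non-trivial irreducible characters of $S$ have degree at least $3$, so
$|S|\ge1+9(\kappa-1)$. As $|S|\ge60$, we obtain
$\rho^2\le17/135<(3/5)^4$.
\end{proof}

We also need a theorem of {\sc Herzog} and {\sc Praeger} \cite{HP}; see \cite{Pr}
for its extension to pronormal subgroups.

\begin{lemma}\label{lem:HP}
A non-trivial Sylow subgroup of a finite transitive permutation group fixes fewer
than half of the points.
\end{lemma}

\section{Critical groups and strategy of the proof}\label{sec:strategy}

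We use the following standard properties freely (see \cite[Section 2]{KS}). If
$K,K_1,K_2$ are normal subgroups of a finite group $G$, then
\begin{gather*}
\lambda_p(G/K)\le\lambda_p(G)\le\lambda_p(K)+\lambda_p(G/K),\\
\lambda_p\big(G/(K_1\cap K_2)\big)=\max\{\lambda_p(G/K_1),\lambda_p(G/K_2)\}.
\end{gather*}
In particular, a permutation group $X$ has an orbit $\Lambda$ with
$\lambda_p(X^\Lambda)=\lambda_p(X)$.

The three lemmas of this section are variants of results in \cite{KS} and
\cite{FLP19}. We include the short proofs.

\begin{lemma}\label{lem:socle}
Let $1\ne N\trianglelefteq X$ with $C_X(N)=1$. Suppose that $N$ is the direct
product of a set $\Delta$ of non-abelian simple groups of order divisible by $p$.
Then $\lambda_p(X^\Delta)=\lambda_p(X/N)=\lambda_p(X)-1$.
\end{lemma}

\begin{proof}
The kernel of the action on $\Delta$ is solvable modulo $N$ by Schreier's
conjecture. This gives the first equality. Every minimal normal subgroup of $X$
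lies in $N$. So the first non-trivial term $B$ of a series realizing
$\lambda_p(X)$ is not $p$-solvable. It is therefore a product of minimal normal
subgroups of $X$, and $B\le N$. Thus
$\lambda_p(X/N)\le\lambda_p(X/B)\le\lambda_p(X)-1$. The reverse inequality holds
since $\lambda_p(N)=1$.
\end{proof}

\begin{lemma}\label{lem:degree}
A finite permutation group $X$ with $\lambda_p(X)=d\ge1$ has an orbit of length at
least $5d$.
\end{lemma}

\begin{proof}
We may assume that $X$ is transitive, of degree $m$ say. As $X$ is not solvable,
$m\ge5$. Let $d\ge2$. Apply Lemma \ref{lem:socle} to the socle of the quotient of
$X$ by its largest $p$-solvable normal subgroup. By induction on $d$, this socle
has $r\ge5(d-1)$ simple factors. Each has order divisible by $4$, so $4^r$ divides
$m!$. Hence $m>2r\ge5d$.
\end{proof}

\begin{defi}
A finite group $G$ is \emph{critical} if $\lambda_p(X)<\lambda_p(G)$ for all proper
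subgroups $X$ of $G$.
\end{defi}

Critical groups take the place of the rarefied groups of \cite{FLP19,FLP}. We need
no information on the isomorphism types of their composition factors.

\begin{lemma}\label{lem:critical}
Let $G$ be critical with $\lambda_p(G)=n\ge1$, and let $R=\Phi(G)$.
\begin{enumerate}
\item[(a)] $G/R$ has a unique minimal normal subgroup $N/R$. It is a direct product
of non-abelian simple groups of order divisible by $p$.
\item[(b)] Every quotient of $G$ is critical.
\item[(c)] Let $L$ be the last term of the derived series of $N$. If
$K\trianglelefteq G$ and $\lambda_p(G/K)<n$, then $L\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $R$ is nilpotent, $\lambda_p(G/R)=n$. If $K\trianglelefteq G$ and
$\lambda_p(G/K)=n$, then every subgroup $X$ with $XK=G$ has $\lambda_p(X)\ge n$ and
so equals $G$. Thus $K\le R$. Consequently every proper quotient of $G/R$ has
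length less than $n$. So $G/R$ has only one minimal normal subgroup, and this
subgroup is not $p$-solvable.

(b) We use induction on $n$. Clearly $G/R$ is critical. By (a), $N/R$ has trivial
centralizer in $G/R$. So Lemma \ref{lem:socle} gives
$\lambda_p(X/N)=\lambda_p(X)-1$ whenever $N\le X\le G$. Hence $G/N$ is critical of
length $n-1$; it is trivial if $n=1$. By induction, all quotients of $G/R$ are
critical. Now let $K\trianglelefteq G$ and $K\le X<G$. Then $XR<G$, and
$$\lambda_p(X/K)=\lambda_p(XR/KR)<\lambda_p(G/KR)=\lambda_p(G/K).$$

(c) We have $K\not\le R$, so $N\le KR$ by (a). Thus $NK/K$ is nilpotent.
\end{proof}

Let $\mu$ be the measure from Proposition \ref{prop:measure}. For a finite group
$G$ with Sylow $p$-subgroup $P$ and a finite $G$-set $\Omega$, we define
$$\Psi(G,\Omega)=\sum_{h\in D}\mu(h)\;
\E_{\ov g}\,\fpr\big(h(\ov g),\Omega\big),$$
where $\ov g$ is uniformly distributed on $P^k$. This is the mean, over
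$\ov g\in P^k$ and $\omega\in\Omega$, of the measure of the subgroup
$\{u\in F\mid\omega u(\ov g)=\omega\}$. It does not depend on the choice of $P$,
and $\Psi(G,\Omega)=\Psi(G^\Omega,\Omega)$. Theorem C will follow from the next
estimate.

\begin{prop}\label{prop:decay}
If $G\le\Sym(\Omega)$ is transitive and critical, and $\lambda_p(G)=n$, then
$\Psi(G,\Omega)\le(4/5)^n$.
\end{prop}

Suppose that this is false. Choose a counterexample $(G,\Omega)$ with $n$ minimal
and, subject to this, with $|\Omega|$ minimal. Then $n\ge1$. Let $R$, $N$ and $L$
be as in Lemma \ref{lem:critical}.

Let $\Omega'$ be a $G$-invariant partition of $\Omega$ into blocks of size greater
than $1$. An element which fixes a point fixes its block, so
$\Psi(G,\Omega)\le\Psi(G,\Omega')$. The group $G^{\Omega'}$ is critical, so
minimality forces $\lambda_p(G^{\Omega'})<n$. By Lemma \ref{lem:critical}(c),
\begin{equation}\label{eq:blocks}
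\text{every block of $G$ with more than one point is $L$-invariant.}
\end{equation}
This reduction follows \cite[Section 4]{FLP}.

\section{Proof of Theorem C: fixed points on the orbits of $L$}\label{sec:local}

We keep the minimal counterexample $(G,\Omega)$ to Proposition \ref{prop:decay}.
Let $V=L\cap R$. Since $LR=N$, the $G$-groups $L/V$ and $N/R$ are isomorphic. Let
$\Delta$ be the set of simple factors of $L/V$, and let $\B$ be the set of
$L$-orbits in $\Omega$. The group $G$ is transitive on both sets, and $L$ acts
trivially on both.

By \eqref{eq:blocks}, the setwise stabilizer $G_\Sigma$ of $\Sigma\in\B$ is
primitive on $\Sigma$, and every non-trivial normal subgroup of $G$ contained in
$L$ is transitive on $\Sigma$.

If $V=1$, let $A(\Sigma)$ be the set of $S\in\Delta$ which act non-trivially on
$\Sigma$. If $V\ne1$, the set $A(\Sigma)$ is defined in the following lemma. The
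splitting argument in its proof is taken from \cite[Section 4]{FLP}.

\begin{lemma}\label{lem:affine}
Suppose that $V\ne1$, and let $\Sigma\in\B$. Then $V^\Sigma$ is elementary abelian
and regular. The set $A(\Sigma)$ of those $S\in\Delta$ which act non-trivially on
the module $V^\Sigma$ is non-empty, and
$$V^\Sigma=\bigoplus_{S\in A(\Sigma)}[V^\Sigma,S].$$
\end{lemma}

\begin{proof}
The group $V^\Sigma$ is a non-trivial nilpotent normal subgroup of the primitive
group $(G_\Sigma)^\Sigma$. So it is elementary abelian, regular, self-centralizing,
and irreducible under $G_\Sigma$. As $V$ embeds in $\prod_{\Sigma\in\B}V^\Sigma$,
it is elementary abelian too. By Clifford's theorem the $L/V$-modules $V^\Sigma$,
and hence $V$, are completely reducible, and all their irreducible constituents
are conjugate under $G$. So the same number $t$ of members of $\Delta$ act
non-trivially on each constituent. Since $L^\Sigma$ is perfect and $V^\Sigma$ is
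self-centralizing, $t\ge1$. It remains to show that $t=1$.

If $\Phi(L)\ne1$, then $\Phi(L)$ is transitive on $\Sigma$, and
$L=\Phi(L)L_\omega$ for $\omega\in\Sigma$. This is absurd, so $\Phi(L)=1$. By a
theorem of Gasch\"utz \cite[5.2.13]{Ro}, the abelian normal subgroup $V$ then has a
complement $K\simeq L/V$ in $L$.

Assume that $t\ge2$. Let $U$ be an irreducible $K$-submodule of $V$, and let
$S_1\ne S_2$ be simple factors of $K$ which act non-trivially on $U$. Then
$C_U(S_1)=C_U(S_2)=0$. The inflation-restriction sequence embeds $H^1(K,U)$ in the
group of $S_2$-fixed points of $H^1(S_1,U)$. Since $S_2$ centralizes $S_1$, the
$S_2$-module $H^1(S_1,U)$ is a section of a direct sum of copies of $U$. But $U$ is
a completely reducible $S_2$-module without trivial constituents. Hence
$H^1(K,U)=0$, and so $H^1(K,V)=0$.

Thus all complements to $V$ in $L$ are conjugate under $V$, and the Frattini
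argument gives $G=VN_G(K)$. As $V\le\Phi(G)$, it follows that
$K\trianglelefteq G$. Then $[V,K]=1$, which contradicts $t\ge1$.
\end{proof}

In both cases $A(\Sigma)$ is non-empty, and $A(\Sigma g)=A(\Sigma)^g$ for all
$g\in G$. We first consider elements which move some members of $A(\Sigma)$.

\begin{lemma}\label{lem:moved}
Let $\Sigma\in\B$. If $g\in G_\Sigma$ moves exactly $s$ members of $A(\Sigma)$,
then $\fpr(g,\Sigma)\le(3/5)^s$.
\end{lemma}

\begin{proof}
We may assume that $g$ fixes a point $\omega\in\Sigma$. Then
$(\omega x)g=\omega x^g$ for $x\in L$.\vskip1ex

{\bf Case 1.} $V\ne1$.

\noindent
Identify $\Sigma$ with $V^\Sigma$ by means of $\omega$. Then $g$ permutes the
summands in Lemma \ref{lem:affine} as it permutes $A(\Sigma)$. Each summand has at
least $5$ elements, because a non-abelian simple group acts faithfully on it.
Applying Lemma \ref{lem:fpr}(a) to every non-trivial cycle, we get
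$\fpr(g,\Sigma)\le5^{-s/2}\le(3/5)^s$.\vskip1ex

Now let $V=1$. The product $M$ of the members of $A(\Sigma)$ is a normal subgroup
of $G_\Sigma$ and is transitive on $\Sigma$. No member of $A(\Sigma)$ lies in
$M_\omega$. By primitivity, $M_\omega$ is maximal among the proper
$G_\omega$-invariant subgroups of $M$. So the product of the projections of
$M_\omega$ to the simple factors is either $M_\omega$ or $M$.\vskip1ex

{\bf Case 2.} $V=1$, and $M_\omega$ is the product of its projections.

\noindent
Here $\Sigma$ is the Cartesian product of the coset spaces $S_\omega\backslash S$
with $S\in A(\Sigma)$. Each has at least $5$ points, and we conclude as in
Case 1.\vskip1ex

{\bf Case 3.} $V=1$, and $M_\omega$ is a subdirect product of the simple factors.

\noindent
There is a partition of $A(\Sigma)$ into parts $B$, each of size at least $2$, such
that $M_\omega$ is a product of full diagonal subgroups $U_B$ of the groups
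$M_B=\prod_{S\in B}S$. So $\Sigma$ is the Cartesian product of the sets
$\Sigma_B=U_B\backslash M_B$, and $g$ permutes the parts. It suffices to prove the
required bound for each cycle of $g$ on the parts. Let $m\ge60$ be the common order
of the simple factors, and note that $m^{-1/4}<3/5$.

A cycle of $r\ge2$ parts of size $b$ accounts for $br$ moved factors. By
Lemma \ref{lem:fpr}(a), its fixed point ratio is at most
$m^{-(b-1)r/2}\le m^{-br/4}$.

Now let $B$ be a $g$-invariant part of size $b$, in which $g$ has $c$ cycles and
moves $u$ factors. We may assume that $u\ge2$. If $u=2$ and $S\in B$ is moved, then
$S$ is semiregular on $\Sigma_B$, and Lemma \ref{lem:fpr}(c) gives
$\fpr(g,\Sigma_B)\le(3/5)^2$. Let $u\ge3$. The coset $U_Bx$ is fixed if and only if
$x^gx^{-1}\in U_B$. The non-empty fibres of the map $x\mapsto x^gx^{-1}$ on $M_B$
have size $|C_{M_B}(g)|\le m^c$. Since $b-c\ge\lceil u/2\rceil$, we obtain
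$$\fpr(g,\Sigma_B)\le m^{1+c-b}\le m^{1-\lceil u/2\rceil}\le m^{-u/4}.\qedhere$$
\end{proof}

An element which normalizes every member of $A(\Sigma)$ may fix almost all of
$\Sigma$. For such elements we prove a bound on average.

\begin{lemma}\label{lem:fixed}
Let $\Sigma\in\B$ and $S\in A(\Sigma)$. There is a function
$f\colon\Aut(S)\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $\fpr(g,\Sigma)\le f(g|_S)$ for every $g\in G_\Sigma$ which normalizes
$S$;
\item[(b)] $f$ has mean at most $3/4$ on each coset $Q_S\alpha$, where $Q_S$ is a
Sylow $p$-subgroup of $\mathrm{Inn}(S)$ and $\alpha\in\Aut(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0(1)=1$, and $f_0(\alpha)=1/2$ for $\alpha\ne1$. Since $p$ divides $|S|$,
the function $f_0$ satisfies (b).

Suppose that $V\ne1$. As $S$ acts faithfully on $V^\Sigma$, an element $g$ with
$g|_S\ne1$ does not centralize the regular group $V^\Sigma$. So $f_0$ satisfies (a)
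by Lemma \ref{lem:fpr}(b). The same lemma shows that $f_0$ satisfies (a) if $V=1$
and $S$ is semiregular on $\Sigma$.

In the remaining case $V=1$, and the stabilizers $S_\omega$ $(\omega\in\Sigma)$
form a conjugacy class $\mathcal C$ of proper non-trivial subgroups of $S$. Let
$f(\alpha)$ be the proportion of $U\in\mathcal C$ with $U^\alpha=U$. The map
$\omega\mapsto S_\omega$ has fibres of equal size, and an element which normalizes
$S$ and fixes $\omega$ normalizes $S_\omega$. This gives (a).

The group $S$ acts faithfully and transitively on $\mathcal C$. By
Lemma \ref{lem:HP}, more than half of the subgroups $U\in\mathcal C$ are not
$Q_S$-invariant. For each of these, at most half of the elements $q\in Q_S$ satisfy
$U^{q\alpha}=U$. This gives (b).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We continue with the notation of Section \ref{sec:local}. Define
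$$\phi(0)=\tfrac34,\qquad\phi(1)=\tfrac{11}{20},\qquad
\phi(s)=(\tfrac35)^s\quad(s\ge2).$$
This sequence is decreasing and convex. Let $a$ be the common size of the sets
$A(\Sigma)$, and put $\theta=\phi(a)$. We claim that
\begin{equation}\label{eq:recursion}
\Psi(G,\Omega)\le\theta\,\Psi(G,\B)+\big(\tfrac79-\theta\big)\,\Psi(G,\Delta).
\end{equation}

Let $P$ be a Sylow $p$-subgroup of $G$, and let $Q=P\cap L$. Fix $\ov g\in P^k$,
and let $\ov q$ be uniformly distributed on $Q^k$. The tuples $\ov g$ and
$\ov q\,\ov g$ define the same actions of $F$ on $\B$ and on $\Delta$. For
$S\in\Delta$, let $H_S$ be the stabilizer of $S$ in $F$, and define a non-negative
function on $F$ by
$$\chi_S=\big(\tfrac34-\theta\big)\mathbf 1_{H_S}+\tfrac14\,\mathbf 1_{H_S^*}.$$
We first show that, whenever $h\in F$ stabilizes $\Sigma\in\B$,
\begin{equation}\label{eq:local}
\E_{\ov q}\,\fpr\big(h(\ov q\,\ov g),\Sigma\big)
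\le\theta+\frac1a\sum_{S\in A(\Sigma)}\chi_S(h).
\end{equation}

If $h\in H_S^*$ for all $S\in A(\Sigma)$, then the right side equals $1$. Assume
that this is not so, and let $h$ move exactly $s$ members of $A(\Sigma)$. Then
$s\ne1$, and the left side is at most $\phi(s)$. For $s\ge2$ this is
Lemma \ref{lem:moved}. For $s=0$ there is some $S\in A(\Sigma)$ with
$h\in H_S\setminus H_S^*$, and we apply Lemma \ref{lem:uniform} (in $G/V$) together
with Lemma \ref{lem:fixed}. On the other hand, by convexity the right side is at
least
$$\theta+\frac{a-s}{a}\Big(\frac34-\theta\Big)
=\frac sa\,\phi(a)+\frac{a-s}{a}\,\phi(0)\ge\phi(s).$$
This proves \eqref{eq:local}.

An orbit $\Sigma$ which is moved by $h$ contains no fixed points of
$h(\ov q\,\ov g)$. By transitivity, every $S\in\Delta$ lies in $A(\Sigma)$ for the
same number of orbits $\Sigma$. So averaging over $\B$ gives, for every $h\in F$,
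$$\E_{\ov q}\,\fpr\big(h(\ov q\,\ov g),\Omega\big)
\le\theta\,\fpr\big(h(\ov g),\B\big)+\frac1{|\Delta|}\sum_{S\in\Delta}\chi_S(h).$$
We multiply by $\mu(h)$ and sum over $h$. By Proposition \ref{prop:measure}(b),
$$\sum_h\mu(h)\chi_S(h)\le\big(\tfrac34-\theta+\tfrac1{36}\big)\mu(H_S)
=\big(\tfrac79-\theta\big)\mu(H_S).$$
Finally we average over $\ov g\in P^k$. Then $\ov q\,\ov g$ is uniformly
distributed on $P^k$, and \eqref{eq:recursion} follows.\vskip1ex

The transitive groups $G^\Delta$ and $G^\B$ are critical by
Lemma \ref{lem:critical}(b). Lemma \ref{lem:socle} gives
$\lambda_p(G^\Delta)=n-1$ and
$\lambda_p(G^\B)\le\lambda_p(G/L)=\lambda_p(G/N)=n-1$. So the proposition holds for
both groups.

Let $K$ be the kernel of the action on $\B$, and let $d=\lambda_p(K^\Delta)$. Since
$G^\Delta/K^\Delta$ is a quotient of $G^\B$, we have $\lambda_p(G^\B)\ge n-1-d$.
Hence \eqref{eq:recursion} yields
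$$\Psi(G,\Omega)\le\big(\tfrac45\big)^{n-1}\big(\tfrac79+\varepsilon\big),
\qquad\text{where}\quad\varepsilon=\theta\big((\tfrac54)^d-1\big).$$
If $d=0$, then $\varepsilon=0$. Let $d\ge1$. The sets $A(\Sigma)$ are $K$-invariant
and cover $\Delta$, so the orbits of $K$ on $\Delta$ have length at most $a$. By
Lemma \ref{lem:degree} we have $a\ge5d$, and so
$\theta\le(3/5)^{5d}<(0.08)^d$. Thus $\varepsilon<0.02$ for $d=1$, and
$\varepsilon<(0.1)^d\le0.01$ for $d\ge2$. In all cases
$\frac79+\varepsilon<\frac79+\frac1{45}=\frac45$. So $(G,\Omega)$ is not a
counterexample.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $X\le G$ minimal subject to $\lambda_p(X)\ge\lambda_p(G)$. Then $X$ is
critical, and $n=\lambda_p(X)>16\log_2\ell$. Let $\Lambda\subseteq\Omega$ be an
$X$-orbit with $\lambda_p(X^\Lambda)=n$. The group $X^\Lambda$ is critical, so
$\Psi(X,\Lambda)\le(4/5)^n$ by Proposition \ref{prop:decay}.

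We have $(4/5)^n<\mu(h)$ for every $h\in D$. For $\ell=1$ this holds because
$|D|=1$. For $\ell\ge2$ it follows from Proposition \ref{prop:measure}(a), since
$16\log_2(5/4)>5.15$ and therefore
$$(5/4)^n>\ell^{5.15}\ge2^{0.15}\,\ell^5>\tfrac{13}{12}\,\ell^5 .$$
Hence there are a tuple $\ov g$ from a Sylow $p$-subgroup of $X$ and a point
$\gamma\in\Lambda$ such that $\{u\in F\mid\gamma u(\ov g)=\gamma\}$ is disjoint
from $D$. This says that the points $\gamma w_i(\ov g)$ $(0\le i\le\ell)$ are
distinct. Choose $y\in G$ with $\gamma y=\omega$. The entries of $\ov g^{\,y}$ lie
in a common Sylow $p$-subgroup of $G$, and the points
$\omega w_i(\ov g^{\,y})=\gamma w_i(\ov g)y$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $w$ be a law in $P$ of length $\ell=\nu(P)$. It is a law in every Sylow
$p$-subgroup of $G$. If $\lambda_p(G)>16\log_2\ell$, then Theorem C, applied to the
regular action of $G$, provides a tuple $\ov g$ from such a subgroup with
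$w(\ov g)\ne1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $p=2$ in Theorem B, and note that $\nu(P)\le\nu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Write $W_j=W_j(p)$, with $W_0=1$. The group $W_j$ acts on $\mathbb F_p^j$, and
$W_{j+1}$ consists of the maps $(v,z)\mapsto(vg,\,z+f(v))$ with $g\in W_j$ and
$f\colon\mathbb F_p^j\to\mathbb F_p$. Let $w$ be a law in $W_n$ of length $\ell$.
If $\ell\le2$, then $W_n$ has exponent $2$, so $n=1$ and $\ell=2$. Let $\ell\ge3$.

Given $\ov g\in W_j^k$, let $H\le F$ be the stabilizer of $0\in\mathbb F_p^j$. Lift
$\ov g$ to $W_{j+1}^k$ by means of independent uniform functions $f_1,\dots,f_k$,
and let $\widetilde H\le H$ be the stabilizer of $0\in\mathbb F_p^{j+1}$. An element
$h\in H$ lies in $\widetilde H$ if and only if $c(h)$ is annihilated by the linear
form $(v,x_i)\mapsto f_i(v)$. For $h\notin H^*$ this has probability $1/p\le1/2$.
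By Proposition \ref{prop:measure}(b),
$$\E\,\mu(\widetilde H)\le\tfrac12\mu(H)+\tfrac12\mu(H^*)\le\tfrac59\,\mu(H).$$
By induction there is a tuple in $W_n^k$ for which the stabilizer of $0$ has
measure at most $(5/9)^n$. This stabilizer contains $w$, and $w\in D$. So
$(9/5)^n\le\frac{13}{12}\ell^5\le\ell^{5.08}$. Since $6\log_2(9/5)>5.08$, we obtain
$n\le6\log_2\ell$.
\end{proof}

\begin{proof}[Proof of the Corollary]
As in \cite{Br}, we embed $W_n(2)$ in a ball of $\Gamma$ of exponential radius. We
use the following facts \cite[Chapter VIII]{dlH}. The group $\Gamma$ is a finitely
generated infinite $2$-group of automorphisms of the binary rooted tree. It has a
subgroup $K$ of finite index such that, for each vertex $v$ and each $g\in K$, the
automorphism $\iota_v(g)$ which acts as $g$ below $v$ and trivially elsewhere lies
in $K$.

Choose an involution $t\in K$ and a vertex $v$ moved by $t$. Put $X_0=1$ and
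$X_{n+1}=\langle\iota_v(X_n),t\rangle$. Then $X_{n+1}\simeq X_n\wr C_2$, so
$X_n\simeq W_n(2)$. Every element of $X_{n+1}$ has the form
$\iota_v(g)\,t\,\iota_v(g')\,t^e$ with $g,g'\in X_n$ and $e\in\{0,1\}$. The
endomorphism $\iota_v$ of the finitely generated group $K$ increases word length by
at most a constant factor. So there is a constant $C$ such that all elements of
$X_n$ have length at most $C^n$ in $\Gamma$. By Theorem D, no word of length at most
$\ell$ is a law in $X_n$ for $n=\lfloor6\log_2\ell\rfloor+1$. Hence
$\mathcal A_\Gamma(\ell)\le2C\,\ell^{\,6\log_2C}$.
\end{proof}

\end{document}
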